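\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newcommand{\cA}{{\cal A}}\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}\newcommand{\cZ}{{\cal Z}}
\newcommand{\bR}{{\mathbb R}}\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}\newcommand{\M}{{\bf M}}
\newcommand{\SL}{{\rm SL}(2,\bC)}\newcommand{\supp}{{\rm supp}\,}
\newcommand{\la}{\lambda}\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent{\it #1}\ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
{\Large\bf A Spin-Statistics Theorem without Vacuum\\[6pt]
for Generally Covariant Quantum Fields}
\end{center}
\begin{center}
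Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
{\small\noindent{\bf Abstract.}
Verch's spin-statistics theorem for generally covariant quantum fields
assumes the Wightman axioms on Minkowski spacetime. We prove the
connection between spin and statistics with a microlocal spectrum
condition in their place. The condition is imposed on the local von
Neumann algebras of one arbitrarily small flat region. No invariant
state, unitary representation of the Poincar\'e group, temperedness or
cluster property is required, and neither a scaling limit nor an operator
product expansion is postulated. On flat spacetime, a non-zero field with
the wrong statistics is shown to generate a classical constant which is
not Lorentz invariant. General covariance of the field excludes such
constants.}

\section{Introduction}

The connection between spin and statistics was found for free fields by
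Fierz \cite{Fierz} and Pauli \cite{Pauli}, and was proved for general
fields by Burgoyne \cite{Bur} and by L\"uders and Zumino \cite{LZ}; see
\cite{SW}. The general proof rests on the vacuum. Its invariance under
translations and the positivity of the energy make the two-point function
analytic, and its Lorentz invariance then fixes the sign acquired under
an exchange of the arguments.

A generic curved spacetime has no vacuum. Early results in that setting
concern linear fields \cite{Wald,PW} or spacetimes with sufficiently many
symmetries \cite{GLRV}. The first general theorem is due to Verch
\cite{V}. He considered a family of quantum fields, one on each globally
hyperbolic spacetime with spin-structure, subject to three conditions:
(A) the fields have a common spin type and obey a causal dynamical law,
(B) the field on Minkowski spacetime satisfies the Wightman axioms,
including the Bose-Fermi alternative, and (C) isomorphic regions carry
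isomorphic nets of von Neumann algebras. By deforming the metric he showed
that wrong commutation relations on any spacetime entail wrong commutation
relations on Minkowski spacetime, where the classical theorem applies.
This setting was developed further in \cite{BFV}. Fewster \cite{F1,F2}
extended the theorem to theories which need not be generated by a field,
and isolated the rigidity argument behind it. In his version the
connection on Minkowski spacetime is a hypothesis.

These theorems thus derive a local property of all spacetimes from a global
property of one of them. Hollands and Wald \cite{HW} have argued that the
existence of an invariant state should not be a basic principle, and have
proved a spin-statistics theorem without it. They postulate instead an
operator product expansion whose coefficients satisfy a list of axioms,
among them conditions on scaling degrees, a microlocal spectrum condition
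and analytic dependence on the metric. The question remains whether
general covariance and a microlocal spectrum condition \cite{Rad,BFK}
suffice by themselves. Spin-statistics theorems were already named as an
aim in \cite{V99}, where wavefront sets were introduced for nets of
operator algebras.

We give a positive answer, with the microlocal condition formulated for
the local algebras. We keep (A) and (C), and in place of the Wightman
axioms we require that the functions $x\mapsto\alpha_x(A)\Omega$ have
only singularities of positive frequency. Here $A$ is a bounded operator
localized in a small flat ball, $\alpha_x$ denotes the translations, and
$\Omega$ runs through a dense set of vectors. If the isomorphisms in (C)
carry fields to fields on flat spacetimes, nothing more is asked of the
states. If they are only isomorphisms of nets, as in \cite{V}, we ask
that the field on Minkowski spacetime be Poincar\'e covariant under
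automorphisms and generate no classical constants. Both properties follow
from (B). The result, Theorem 4.1, applies also to theories having no
translation invariant state.

The difficulty is that the two-point functions need not be Lorentz
invariant. After a Lorentz transformation a state may be close in norm to
the original one on small regions, but this does not control the
expectation values of unbounded operators, which can be dominated by rare
events. We show that, after conditioning on suitable distant observables,
the second moment of the field is at most scales comparable to a typical
value defined by bounded operators. This uses the Sobolev inequality in
three space dimensions. Wrong statistics force the second moment to be
much larger in at least three of four strongly boosted frames than in the
original frame. For the typical values this is impossible, because
asymptotically no frame is preferred.

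Three limitations should be stated. Our spectrum condition concerns all
bounded operators of a region, and not only the $n$-point functions; see
Remark (ii) in Sec.\ 3. In the Fermionic case we take the absolute values
of the field operators to be local in the strong sense, which \cite{V}
requires only in the Bosonic case. Finally, if a single pair of causally
separated field operators of integer spin anticommutes, we conclude only
that their product vanishes; see the remark after Theorem 4.1.

Section 2 fixes the geometric notation and Sec.\ 3 lists the assumptions.
In Sec.\ 4 we state the theorem and reduce it to a statement on flat
spacetime, which is proved in Sec.\ 5. Section 6 contains examples.
Appendix A supplies the deformation argument, and Appendix B a lemma on
two-point functions.

\section{Spacetimes with Spin-Structures}

We follow the conventions of \cite{V}. By $\cG$ we denote the class of
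four-dimensional, oriented and time-oriented, globally hyperbolic
spacetimes $\M$ with spin-structure. A {\it region} is a non-empty, open,
relatively compact set. We write $O_1\lhd O_2$ if $O_1$ lies in the
interior of the domain of dependence $D(O_2)$. A {\it local isomorphism}
$\Theta$ between $\M_1$ and $\M_2$ is an isometry $\vartheta$ between
simply connected, causally convex open subsets which preserves both
orientations, together with a lift to the spin-structures.

Minkowski spacetime is denoted by $\M_0$. On it, $k\cdot x$ is the
Minkowski product, $|x|$ is the Euclidean norm, $B_r=\{|x|<r\}$, and
$\hat f(k)=\int e^{-ik\cdot x}f(x)\,dx$. Two regions of $\M_0$ are called
{\it well separated} if, in some inertial frame, they lie in the open
double cones over two balls of the plane $x^0=0$ with disjoint closures.
Sufficiently small neighbourhoods of spacelike separated points have this
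property.

Let $\rho$ be a continuous representation of $\SL$ on a finite-dimensional
space $V$, which we regard as a real vector space. It need not be
irreducible. It is of {\it integer type} if $\rho(-1)=1$ and of {\it
half-integer type} if $\rho(-1)=-1$. We give $V$ a scalar product for which
SU(2) acts orthogonally and pure boosts act symmetrically, and denote by
$(v_a)$ an orthonormal basis. The boosts of rapidity $t$ in a given
direction have eigenvalues $e^{j_at}$, where
\begin{equation}\label{parity}
 2j_a\in{\mathbb Z},\qquad (-1)^{2j_a}=\rho(-1).
\end{equation}
The Lorentz transformation covered by $g\in\SL$ is $\Lambda(g)$.

\section{Generally Covariant Quantum Fields}

Items $(a)$--$(c)$ below are essentially those of \cite[Sec.\ 4]{V}.

\head{$(a)$ Fields and local algebras.}
A quantum field of type $\rho$ on $\M$ is a real-linear map
$f\mapsto\Phi(f)$ from the test sections of the bundle associated with
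$\rho$ to closable operators on a dense subspace $\cD$ of a Hilbert space
$\cH$. The operators and their adjoints are defined on $\cD$ and leave it
invariant. Algebraic relations between them are understood on $\cD$.
Otherwise $\Phi(f)$ denotes the closure, and $\Phi(f)^\#$ stands for
$\Phi(f)$ or $\Phi(f)^*$. Let $\cF(O)$ be the smallest von Neumann algebra
with which all $\Phi(f)$, $\supp f\subset O$, are affiliated. Let
$\cA(O)\subset\cF(O)$ be generated by the spectral projections of the
absolute values $|\Phi(f)^\#|$.

\head{$(b)$ Causal dynamical law.}
This is the requirement that $\cF(O_1)\subset\cF(O_2)$ if $O_1\lhd O_2$.

\head{$(c)$ Local morphisms.}
A local isomorphism $\Theta$ is {\it covered} if for each region $N$
relatively compact in its domain there is an isomorphism
$\cF_1(N)\to\cF_2(\vartheta N)$ mapping $\cF_1(O)$ onto
$\cF_2(\vartheta O)$ for all $O\Subset N$. Such an isomorphism is normal,
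so it acts on affiliated operators. We call it {\it field-preserving} if
it maps $\Phi_1(f)$ to $\Phi_2(\Theta_*f)$. This property determines it
uniquely.

\head{$(d)$ Microlocal stability.}
A field on $\M_0$ is called {\it microlocally stable} if the following
holds. The maps $f\mapsto\langle\chi,\Phi(f)\chi'\rangle$ are
distributions for $\chi,\chi'\in\cD$. The elements $g$ of
$\bR^4\rtimes\SL$ are covered by field-preserving isomorphisms
$\alpha_g:\cF(O)\to\cF(gO)$, and the translations $x\mapsto\alpha_x(A)$
are weakly continuous. Finally, there are a ball $B$ about the origin and
a dense set of vectors $\Omega\in\cD$ such that
\begin{equation}\label{msc}
 \int_{e\cdot k<-\mu}\Big\|\int e^{-ik\cdot x}h(x)\,\alpha_x(A)\Omega\,dx
 \Big\|^2dk=O(\mu^{-N})\qquad(\mu\to\infty)
\end{equation}
for all $A\in\cF(B)$, $h\in C_0^\infty(B)$, all future-directed timelike
$e$ and all $N$.

The algebra $\cZ$ of {\it classical constants} of such a field consists of
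the translation invariant operators which belong to every $\cF(O)$ and
commute with every $\cF(O)$.

\head{$(e)$ Bose-Fermi alternative.}
A field on $\M_0$ is {\it Bosonic} if $\cF(O_1)\subset\cF(O_2)'$ for all
causally separated regions. It is {\it Fermionic} if, for all such regions,
$\cA(O_1)\subset\cF(O_2)'$ and $\Phi(f_1)$ anticommutes with
$\Phi(f_2)^\#$ when $\supp f_j\subset O_j$.

\begin{Definition}
A family $\{\Phi_\M\}_{\M\in\cG}$ is a {\em microlocally stable, generally
covariant theory of type} $\rho$ if:
\begin{itemize}
\item[\rm(A)] Each $\Phi_\M$ is a field of type $\rho$ with a causal
dynamical law.
\item[\rm(B$'$)] The field $\Phi_0=\Phi_{\M_0}$ is microlocally stable,
and at least one of the following holds: {\rm(1)} local isomorphisms
between flat spacetimes are covered by field-preserving isomorphisms;
{\rm(2)} $\cZ=\bC1$.
\item[\rm(C)] Every local isomorphism between members of $\cG$ is covered.
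\end{itemize}
The theory is {\em trivial} if all $\Phi_\M(f)$ are multiples of $1$.
\end{Definition}

\head{Comments and Remarks.}
(i) Condition \eqref{msc} says that the wavefront set of the $\cH$-valued
function $x\mapsto\alpha_x(A)\Omega$ over $B$ lies in the closed forward
cone $\overline V_+$. It combines the viewpoint of \cite{V99} with the
vector-valued wavefront sets of \cite{SVW}.

(ii) For $*$-algebras of fields, a wavefront condition on the $n$-point
functions does not imply the theorem. The classical Dirac field generates
a commutative, generally covariant theory with a dynamical law, and every
smooth solution defines a state with smooth $n$-point functions.

(iii) Alternative (1) is the usual covariance of a field \cite{BFV},
restricted to flat spacetimes. Alternative (2) holds whenever the
algebras $\cF_0(O)$ of $\Phi_0$ generate a factor. Condition (B) of
\cite{V} implies (B$'$); see Sec.\ 6.

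\medskip
General covariance enters through two lemmas. Write
$(\M;O_1,O_2)\prec(\M';O_1',O_2')$ if there is an injective, normal, unital
$*$-homomorphism on $\cF_\M(O_1)\vee\cF_\M(O_2)$ which maps $\cF_\M(O_j)$
into $\cF_{\M'}(O_j')$ for $j=1,2$. This relation is transitive.

\begin{Lemma}\label{transport}
Assume {\rm(A)} and {\rm(C)}.

{\rm(a)} Causally separated points $p_1,p_2$ of $\M\in\cG$ have
arbitrarily small neighbourhoods $U_1,U_2$ such that
$(\M_0;\widetilde U_1,\widetilde U_2)\prec(\M;U_1,U_2)\prec
(\M_0;\widehat U_1,\widehat U_2)$ for two causally separated pairs of
regions in $\M_0$.

{\rm(b)} If $O_1,O_2$ are well separated and $U_1,U_2$ are causally
separated regions of $\M_0$, then $(\M_0;O_1,O_2)\prec(\M_0;U_1,U_2)$.
\end{Lemma}
Part (a) is Verch's deformation argument, and (b) is a case of Fewster's
rigidity argument \cite{F1}. Details are in Appendix A. The next lemma
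uses holonomy; a related use of rotating frames is made in \cite{F3}.

\begin{Lemma}\label{holonomy}
Under {\rm(B$'$)}, the group $\SL$ acts trivially on $\cZ$.
\end{Lemma}
{\it Proof.} Only alternative (1) needs an argument. Let
${\bf s}\in{\rm SU}(2)$, let $a$ be a spatial unit vector on its axis, and
let $g=(a,{\bf s})$. The quotient $\M$ of $\M_0$ and its spin-structure by
the powers of this screw motion is flat and ultrastatic, with complete
spatial slices. Hence $\M\in\cG$. On double cones of radius $1/10$ centred
at points $y$ of the plane $x^0=0$, the quotient map is a local
isomorphism. Let $\beta_y$ be the field-preserving isomorphism covering
it on the concentric double cone of half that radius. By uniqueness, the
$\beta_y$ agree on the algebras of overlaps, and
$\beta_{gy}\circ\alpha_g=\beta_y$. For $A\in\cZ$ the operator $\beta_y(A)$
is therefore locally constant in $y$, hence constant. It follows that
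$\beta_{gy}(\alpha_gA)=\beta_y(A)=\beta_{gy}(A)$, so
$\alpha_{\bf s}A=A$. The kernel of the action on $\cZ$ is thus a normal
subgroup containing SU(2), and so is all of $\SL$. \eop

\section{Spin and Statistics}

\begin{Theorem}\label{main}
Let $\{\Phi_\M\}_{\M\in\cG}$ be a microlocally stable, generally covariant
theory of type $\rho$.

{\rm(I)} Let $\rho$ be of half-integer type. If
$\cF_\M(O_1)\subset\cF_\M(O_2)'$ for one $\M\in\cG$ and one pair of
causally separated regions, then the theory is trivial.

{\rm(II)} Let $\rho$ be of integer type, and let $\Phi_0$ be Bosonic or
Fermionic. Then $\Phi_0$ is Bosonic, and on every $\M\in\cG$ the operators
$\Phi_\M(f_1)$ and $\Phi_\M(f_2)^\#$ commute whenever the supports of
$f_1,f_2$ are causally separated. Suppose in addition that $\cZ=\bC1$ and
that, for one choice of $\#$,
\begin{equation}\label{anti}
 \Phi_\M(f_1)\Phi_\M(f_2)^\#+\Phi_\M(f_2)^\#\Phi_\M(f_1)=0
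\end{equation}
for all $f_j$ supported in one pair of causally separated regions $O_j$
of one $\M$. Then the theory is trivial.
\end{Theorem}
Part (I) is part (I) of \cite[Thm.\ 5.1]{V} under weaker hypotheses; in
particular no locality is assumed on $\M_0$. By part (II), the relation
\eqref{anti} for a single pair $f_1,f_2$ forces both products to vanish.
In \cite{V} the Schlieder property of the vacuum representation is then
used to infer, for small supports, that one of the factors vanishes. That
step applies unchanged whenever the Schlieder property holds. We do not
claim that it follows from (B$'$).

The main work lies in the following statement. It involves only Minkowski
spacetime and needs no dynamical law.

\begin{Theorem}\label{flat}
Let $\Phi$ be a microlocally stable field on $\M_0$, of integer or
half-integer type, with $\cA(O_1)\subset\cF(O_2)'$ for well separated
regions. Suppose that
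\begin{equation}\label{wrong}
 \Phi(f_1)\Phi(f_2)^*=\sigma\,\Phi(f_2)^*\Phi(f_1),\qquad\sigma=-\rho(-1),
\end{equation}
whenever the supports are spacelike separated. If $\SL$ acts trivially on
$\cZ$, then $\Phi=0$.
\end{Theorem}

\noindent{\it Proof of Theorem \ref{main}.}
If all $\cF_0(O)$ equal $\bC1$, then by Lemma \ref{transport}(a) every
point of every $\M$ has a neighbourhood with trivial algebra. A partition
of unity shows that the theory is then trivial.

(I) By Lemma \ref{transport}, the algebras of any two well separated
regions of $\M_0$ commute. A partition of unity gives \eqref{wrong} with
$\sigma=1$. Lemma \ref{holonomy} and Theorem \ref{flat} yield $\Phi_0=0$.

(II) If $\Phi_0$ is Fermionic, the same two results give $\Phi_0=0$. So
$\Phi_0$ is Bosonic in either case. By Lemma \ref{transport}(a), causally
separated points of any $\M$ have neighbourhoods with commuting algebras,
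and a partition of unity gives the asserted commutativity.

Now assume \eqref{anti}, and choose $U_j\subset O_j$ as in Lemma
\ref{transport}(a). For $\supp f_j\subset U_j$ both products in
\eqref{anti} vanish. Hence one of the two support projections of
$\Phi_\M(f_1)$ is orthogonal to the left support of $\Phi_\M(f_2)$. Since
the algebras $\cF_\M(U_j)$ commute, the central carriers of the two
operators in these algebras are orthogonal as well. Let $c_j$ be the
supremum of the carriers over all $f_j$. Then $c_1c_2=0$, and the ideal
$c_j\cF_\M(U_j)$ has codimension at most one. We pull these ideals back
by Lemma \ref{transport}. For any well separated $W_1,W_2$ in $\M_0$ we
obtain central projections $d_j\in\cF_0(W_j)$ with
$$ d_j\cF_0(W_j)=\bC d_j,\qquad (1-d_1)(1-d_2)=0 .$$

We claim that $d_j\Phi_0(\partial_\mu f)=0$ if $\supp f\subset W_j$. We may
assume $d_j\ne0$, so that $d_jA=\kappa(A)d_j$ defines a normal character
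$\kappa$. Choose $W\Subset W_j$ containing $\supp f$, and let $d$ be the
support of the restriction of $\kappa$ to $\cF_0(W)$. For small $x$ the
function $\kappa(\alpha_xd)$ is continuous with values in $\{0,1\}$, so it
equals $1$. As $dA=\kappa(A)d$ on $\cF_0(W)$, we get
$\kappa\circ\alpha_x=\kappa$ there. Thus $d_j\Phi_0(f(\cdot-x))$ does not
depend on $x$ near $0$, and differentiation proves the claim.

Consequently $\Phi_0(\partial_\mu f_1)$ and $\Phi_0(\partial_\nu f_2)^*$
have product zero in either order, first for $\supp f_j\subset W_j$ and
then for all spacelike separated supports. The gradient of $\Phi_0$ is a
field of integer type. It generates a subnet of the Bosonic net $\cF_0$,
and so inherits the other hypotheses of Theorem \ref{flat}. Hence it
vanishes, and $\Phi_0(f)$ depends only on $\int f$. All $\cF_0(O)$ then
coincide and are pointwise translation invariant. Being Bosonic, they
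equal $\cZ=\bC1$. \eop

\section{Short-Distance Analysis}

This section proves Theorem \ref{flat}. Choose the unit of length so that
$B=B_{30}$, and fix a vector $\Omega$ of norm one satisfying \eqref{msc}.
It suffices to show that $\Phi(f)\Omega=0$ for $\supp f\subset B_{1/2}$.
Then $\Phi(f)=0$ by density and closability, and covariance gives
$\Phi=0$.

Fix $h\in C_0^\infty(B_1)$ with $0\le h\le1$ and $h=1$ on $B_{1/2}$. Let
$\|\cdot\|_m$ be the $L^2$-Sobolev norm of order $m$, and put
$f_{\la,x}(y)=\la^{-4}f((y-x)/\la)$ and $f_\la=f_{\la,0}$. Separately
continuous multilinear forms on Fr\'echet spaces are continuous. So there
is an integer $m_0\ge0$ with
\begin{equation}\label{apriori}
 \|\Phi(f)^\#\Omega\|\le C\|f\|_{m_0},\qquad
 \|\,|\Phi(f)^\#|^2\Omega\|\le C\|f\|_{m_0}^2\qquad(\supp f\subset B_2).
\end{equation}

Throughout, $n\to\infty$ along an infinite set of integers, and
$4^{-n}\le\la\le2^{-n}$. All data not declared fixed may depend on $n$.
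Since the lemmas hold for arbitrary such sequences, they hold uniformly
in the data. A sequence of numbers is {\it negligible} if it is
$O(2^{-Nn})$ for all $N$, and {\it moderate} if it is $O(2^{Nn})$ for some
$N$. A {\it weight} is a sequence of smooth probability densities $\psi$,
supported in $B_{11}$, such that each derivative is bounded by a
polynomial in $n$. We write $A[\psi]=\int\psi(x)\alpha_x(A)\,dx$.

\subsection*{Averages of small-scale observables}

On $L^2(\bR^4,\cH)$, and on finite direct sums of this space, put
$$ (\pi(A)\xi)(x)=\alpha_x(A)\xi(x),\qquad({\sf U}(a)\xi)(x)=\xi(x+a),
 \qquad H_e=-i\partial_e .$$
Then ${\sf U}(a)\pi(A){\sf U}(-a)=\pi(\alpha_aA)$. Let $\Pi_{e,\mu}$ be the
spectral projection of $H_e$ for $(-\infty,-\mu)$. By \eqref{msc} and the
principle of uniform boundedness,
\begin{equation}\label{ubp}
 \|\Pi_{e,\mu}\pi(A)(h_1\Omega)\|\le C_N\mu^{-N}\|A\|\qquad
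 (A\in\cF(B),\ \mu>0)
\end{equation}
for each $h_1\in C_0^\infty(B)$ and each future-directed timelike $e$.

We say that a sequence of unit vectors $\xi$ has {\it energy at most $K$
in $O$} if $\la\|\nabla\xi\|\le K$ and, for all such $e$ and all $N$,
\begin{equation}\label{tail}
 \|\Pi_{e,\mu}\pi(A)\xi\|\le C_N2^{cn}\mu^{-N}\|A\|\qquad
 (A\in\cF(O),\ \mu\ge1),
\end{equation}
with $c$ independent of $N$. The first lemma says that such a vector
looks nearly the same everywhere when tested at scale $\la$. It is akin
to the estimates in \cite{Bu}. The proof uses the work functional of
\cite{PuW}, whose relation to microlocal conditions is studied in
\cite{FV}.

\begin{Lemma}\label{sobolev}
Fix $r,K>0$ and $b\ge1$. Let $\xi$ have energy at most $K$ in $B_{2r}$, and
let $A\in\cA(B_{b\la})$, $0\le A\le1$. There are numbers $c_n$ such that,
for large $n$ and all smooth probability densities $\psi$ supported in
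$B_r$,
$$ |\langle\xi,\pi(A[\psi])\xi\rangle-c_n|\le
 C\la^{1/2}\int\|\psi(t,\cdot)\|_{L^{6/5}(\bR^3)}\,dt
 +\la\|\nabla\psi\|_{L^1}. $$
The constant $C$ depends only on $K$ and $b$.
\end{Lemma}
The right side tends to zero if $\psi$ is a weight. If
$\psi=\psi^0_{L\la}$ with $\psi^0$ fixed and $L\ge1$, it is $O(L^{-1/2})$.

\medskip\noindent
{\it Proof.} Fix a probability density $\psi^0\in C_0^\infty(B_1)$ and
replace $A$ by $A[\psi^0_\la]$. This changes $A[\psi]$ in norm by at most
$\la\|\nabla\psi\|_{L^1}$. Now $A\in\cA(B_{2b\la})$ is norm-smooth under
translations, and its directional derivatives satisfy
$\|\delta_eA\|\le C/\la$. Here $e$ runs through a fixed basis of
future-directed timelike vectors. Put
$G(x)=\langle\xi,\pi(\alpha_xA)\xi\rangle$.

For $|t|<r$ and real $\phi\in L^2(\{|\vec x|<r\})$ let
$$ X=\int\phi(\vec x)\,\alpha_{(t,\vec x)}(A)\,d^3x,\qquad
 W=e^{iX}\in\cF(B_{2r}). $$
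By \eqref{tail}, the expectation of $H_e$ in $\pi(W)\xi$ is at least
$$ -\la^{-1}-\int_{1/\la}^\infty\|\Pi_{e,\mu}\pi(W)\xi\|^2d\mu
 \ \ge\ -2\la^{-1} $$
for large $n$, uniformly in $t$ and $\phi$. Its expectation in $\xi$ is at
most $C/\la$. The difference of the two is the expectation in $\xi$ of
$\pi(-iW^*\delta_eW)$, and
$$ -iW^*\delta_eW=\int_0^1e^{-isX}(\delta_eX)e^{isX}\,ds $$
differs in norm from $\delta_eX$ by at most $\|[X,\delta_eX]\|$. By
locality,
$$ \|[X,\delta_eX]\|\le\frac C\la\iint_{|\vec x-\vec y|\le6b\la}
 |\phi(\vec x)\phi(\vec y)|\,d^3x\,d^3y\le C\la^2\|\phi\|_{L^2}^2 .$$
Therefore
$\int\phi\,\partial_eG(t,\cdot)\ge-C/\la-C\la^2\|\phi\|_{L^2}^2$.
Choosing $\phi=-\partial_eG(t,\cdot)/(2C\la^2)$ and varying $e$, we find
for the full spacetime gradient
$$ \|\nabla G(t,\cdot)\|_{L^2(|\vec x|<r)}\le C\la^{1/2}. $$
Let $c(t)$ be the mean of $G(t,\cdot)$ over $|\vec x|<r$. The
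Sobolev-Poincar\'e inequality gives
$\|G(t,\cdot)-c(t)\|_{L^6}\le C\la^{1/2}$ on this ball, and
$|c'(t)|\le Cr^{-3/2}\la^{1/2}$. Hence
$\|G(t,\cdot)-c(0)\|_{L^6}\le C\la^{1/2}$ for $|t|<r$, with $C$ independent
of $r$. H\"older's inequality finishes the proof. \eop

\begin{Lemma}\label{agree}
Fix $b\ge1$ and $\eps>0$. If $A\in\cA(B_{b\la})$, $0\le A\le1$, and
$\psi,\psi'$ are weights, then
$\|1_{[\eps,\infty)}(A[\psi]-A[\psi'])\Omega\|$ is negligible.
\end{Lemma}
{\it Proof.} Put $X=A[\psi]-A[\psi']$ and $T=\beta(X)$, where
$\beta\in C_0^\infty((\eps/2,\infty))$ equals $1$ on $[\eps,1]$. All norm
derivatives of $x\mapsto\alpha_x(X)$ are bounded by polynomials in $n$.
The same holds for $\alpha_x(T)$, by the Fourier representation of $\beta$
and Duhamel's formula. If $\|T\Omega\|$ is not negligible, pass to a
subsequence on which $1/\|T\Omega\|$ is moderate. Let
$\zeta=\pi(T)(h\Omega)$. The bound on first derivatives shows that
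$1/\|\zeta\|$ is moderate. Moreover
$\la\|\nabla\zeta\|\le\|\zeta\|+\la^N\|\nabla^N\zeta\|$ for all $N\ge1$.
Together with \eqref{ubp}, this shows that $\xi=\zeta/\|\zeta\|$ eventually
has energy at most $2$ in $B_{22}$. Lemma \ref{sobolev} gives
$\langle\xi,\pi(X)\xi\rangle\to0$. But this number is at least $\eps/2$ by
the choice of $\beta$. \eop

The compactness argument in the next lemma goes back to Roberts \cite{Ro}.

\begin{Lemma}\label{germ}
Let $X_n\in\cA(B_{r_n})$ be uniformly bounded, with $r_n\to0$. Then
$\langle\Omega,(\alpha_gX_n-X_n)\Omega\rangle\to0$ for each fixed
$g\in\SL$.
\end{Lemma}
{\it Proof.} Let $A\in\bigcap_r\cA(B_r)$, $0\le A\le1$. Lemma \ref{agree}
with fixed $\psi,\psi'$ gives $A[\psi]\Omega=A[\psi']\Omega$. This holds for
a dense set of $\Omega$, so $\alpha_xA=A$ for small $x$, and hence for all
$x$. Thus $A$ lies in every $\cA(O)$, and $A\in\cZ$ by locality. Every
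weak limit point of $(X_n)$ is therefore fixed by $\alpha_g$. Since
$\alpha_g$ is normal, the claim follows. \eop

\subsection*{Second moments and typical values}

For $v\in V$ and real test functions $\phi$ put
$$ \Psi_v(\phi)=\Phi(h\phi v)\Omega\oplus\Phi(h\phi v)^*\Omega, $$
and extend complex-linearly in $\phi$. This is a compactly supported
distribution, and $\|\widehat\Psi_v(k)\|\le C(1+|k|)^{m_0}$. For a
projection $E\in\cF(B_3)'$ with $E\Omega\ne0$ define
$$ d\nu_{E,v}(k)=(2\pi)^{-4}\|E\Omega\|^{-2}\,\|E\widehat\Psi_v(k)\|^2\,dk .$$
Plancherel's formula reads, for real $\phi$,
\begin{equation}\label{planch}
 \|E\Omega\|^{-2}\int\|E\Psi_v(\phi_{\la,x})\|^2dx
 =\int|\hat\phi(\la k)|^2\,d\nu_{E,v}(k).
\end{equation}
Fix an integer $m>m_0+3$, to be chosen later. The second moment of the
field at scale $\la$, in the frame $g\in\SL$ and given $E$, is measured by
$$ I_m^g(E,\la)=\sum_a\int\big(1+\la^2|\Lambda(g)^{-1}k|^2\big)^{-m}
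 \,d\nu_{E,\rho(g)v_a}(k). $$
This does not depend on the orthonormal basis $(v_a)$, and
$I_m^g\le I_{m-1}^g<\infty$. A {\it condition} is a sequence of projections
$E\in\cF(B_3)'$ with $\|E\Omega\|^2\ge2^{-n}$. We call $E$ {\it tight in
the frame $g$} if
\begin{equation}\label{tight}
 I_m^g(E,\la)\ge4^{-n},\qquad I_{m-1}^g(E,\la)\le2\cdot4^m\,I_m^g(E,\la).
\end{equation}

Next we construct bounded operators which test the size of the field. For
$\chi\in\cH$ let $S_\chi(f)=\|\Phi(f)\chi\|^2+\|\Phi(f)^*\chi\|^2$, with
the value $\infty$ if $\chi$ lies outside either domain. Put
$$ q(\chi)=\sup\sum_iS_\chi((f_i)_\la), $$
the supremum being over finite $\|\cdot\|_m$-orthonormal families in
$C_0^\infty(B_1,V)$. If $q(\chi)<\infty$, the map
$f\mapsto\Phi(f_\la)\chi\oplus\Phi(f_\la)^*\chi$ is real-linear, as one
sees by pairing with $\cD$, and $q(\chi)$ is its squared Hilbert-Schmidt
norm. So $q$ is a quadratic form. It is lower semicontinuous and
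invariant under the unitaries of $\cA(B_\la)'$. Let $Q$ be the associated
positive operator on the closure of the form domain. For $s>0$ let $R_s$
be $s(s+Q)^{-1}$ on that subspace and zero on its complement. Then
$R_s\in\cA(B_\la)$ and $0\le R_s\le1$. From $q(R_s\chi)\le s\|\chi\|^2$ we
get, on taking adjoints,
\begin{equation}\label{R1}
 \|R_s\Phi(f_\la)^\#\|\le s^{1/2}\|f\|_m\qquad(f\in C_0^\infty(B_1,V)).
\end{equation}
Also $\langle\chi,(1-R_s)\chi\rangle\le q(\chi)/s$. Let
$\omega=\sum_j\langle\chi_j,\cdot\,\chi_j\rangle$ be a normal state of
$\cF(B_\la)$, and suppose that $S_\omega=\sum_jS_{\chi_j}$ satisfies
$S_\omega(f_\la)\le{\rm const}\,\|f\|_m^2$. It follows that
\begin{equation}\label{R2}
 1-\omega(R_s)\le s^{-1}\sum_iS_\omega((f_i)_\la)
\end{equation}
for any complete orthonormal sequence $(f_i)$ in $C_0^\infty(B_1,V)$. Both
inequalities are preserved by the normal isomorphisms $\alpha_g$.

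\begin{Lemma}\label{compare}
There is $C_1\ge1$, depending only on $m$ and $\rho$, with the following
property. Fix $g\in\SL$. Let $s>0$, let $\psi$ be a weight supported in
$\{|x^0|<1,\ |\vec x|>8\}$, put $X=(\alpha_gR_s)[\psi]$, and let $E$ be a
condition.

{\rm(a)} If $E\le1_{[0,2/3]}(X)$, then $s\le C_1I_m^g(E,\la)$ for large $n$.

{\rm(b)} If $E\le1_{[1/3,1]}(X)$ and $E$ is tight in the frame $g$, then
$I_m^g(E,\la)\le C_1s$ for large $n$.
\end{Lemma}
{\it Proof.} If $\psi'$ is a weight supported in $B_{5/2}$, then
$X'=(\alpha_gR_s)[\psi']$ eventually lies in $\cF(B_3)$ and commutes with
$X$ and $E$. By Lemma \ref{agree},
\begin{equation}\label{near}
 \|1_{[3/4,1]}(X')E\Omega\|\ \text{ in case (a)},\qquad
 \|1_{[0,1/4]}(X')E\Omega\|\ \text{ in case (b)}
\end{equation}
is negligible.

We pass to the inertial coordinates and the basis of $V$ obtained by
applying $g$, and drop $g$ from the notation. The old balls become
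ellipsoids $B_r'$ of the same volume, and $h$ is supported in $B_1'$.
Constants called $C,K,L,\delta$ will not depend on $g$. Write
$I=I_m(E,\la)$, $\nu=\sum_a\nu_{E,v_a}$ and $\eta=E\Omega/\|E\Omega\|$.

(a) Take a fixed $\psi'$ supported in $B'_{1/4}$, the same for all $g$.
Let $(\phi_i)$ be a complete $\|\cdot\|_m$-orthonormal sequence in
$C_0^\infty(B_1,\bR)$. Integration by parts and Bessel's inequality give
$\sum_i|\hat\phi_i(k)|^2\le C(1+|k|^2)^{-m}$. Apply \eqref{R2} to the states
$\langle\eta,\alpha_x(\cdot)\eta\rangle$, $x\in\supp\psi'$, and the test
functions $\phi_iv_a$. Since $h=1$ on the supports involved, \eqref{near}
and \eqref{planch} yield
$$ \tfrac14-o(1)\le1-\langle\eta,X'\eta\rangle\le
 \frac{\|\psi'\|_\infty}s\int\sum_i|\hat\phi_i(\la k)|^2d\nu(k)\le\frac{CI}s.$$

(b) By \eqref{tight}, the momenta with $|\la k|^2>4^{m+1}$ contribute at
most $I/2$ to $I$. Fix a real $\theta\in C_0^\infty(B_{1/2})$ with
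$|\hat\theta(k)|\ge1$ for $|k|^2\le4^{m+1}$, and put
$$ \zeta(x)=\|E\Omega\|^{-1}\bigoplus_aE\Psi_{v_a}(\theta_{\la,x}),\qquad
 \xi=\zeta/\|\zeta\|. $$
From \eqref{planch} we have $\|\zeta\|^2\ge I/2$ and
$\la^2\|\nabla\zeta\|^2\le CI$. Thus $1/\|\zeta\|$ is moderate and
$\la\|\nabla\xi\|\le K$.

We check \eqref{tail} for $O=B_1'$. Take $h_1\in C_0^\infty(B'_{3/2})$ equal
to $1$ on $B'_{5/4}$, which eventually contains $\supp\zeta$. For
$\supp f\subset B'_{1/2}$ let $G_f(x)=h_1(x)\Phi(f(\cdot-x))^\#\Omega$.
Cut $\Phi(f)^\#$ off where its absolute value exceeds
$\ell=\mu^N\|f\|_{m_0}$. Applying \eqref{ubp} to the bounded part and
\eqref{apriori} to the remainder, we obtain
$$ \|\Pi_{e,\mu}\pi(A)G_f\|\le C_N\|A\|\big(\ell\mu^{-2N}
 +\ell^{-1}\|f\|_{m_0}^2\big)=2C_N\mu^{-N}\|A\|\,\|f\|_{m_0}. $$
Now insert into $\zeta$ the identity
$$ h(y)\theta_\la(y-x)=(2\pi)^{-4}\int\hat h(p)\,e^{ip\cdot x}\,
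 e^{ip\cdot(y-x)}\theta_\la(y-x)\,dp .$$
The real and imaginary parts of $e^{ip\cdot y}\theta_\la(y)$ have
$m_0$-norm at most $(1+|p|)^{m_0}$ times a moderate factor, and
multiplication by $e^{ip\cdot x}$ shifts $H_e$ by $e\cdot p$. Use the last
estimate for $|e\cdot p|\le\mu/2$, and \eqref{apriori} with the rapid decay
of $\hat h$ for the other $p$. Since $E$ commutes with $\alpha_x(A)$ for
$x\in B'_{3/2}$, this proves \eqref{tail}. So $\xi$ has energy at most $K$
in some fixed ball $B_{2r}\subset B_1'$.

Take a fixed $\psi'$ whose support lies in $B_r$ and is spacelike to the
origin. Then $P_x=1_{[0,1/4]}(\alpha_xX')$ commutes with $E$ and with the
field operators $T=\Phi(h\theta_{\la,x}v_a)^\#$ occurring in $\zeta(x)$.
Hence
$$ \|P_xET\Omega\|^2=\langle P_xE\Omega,T^*T\Omega\rangle. $$
This is negligible, uniformly in $x\in B'_{3/2}$, by \eqref{apriori} and
by \eqref{near} for the translates of $\psi'$. It follows that
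$\langle\xi,\pi(X')\xi\rangle\ge1/4-o(1)$. We compare $\psi'$ with
$\psi^0_{L\la}$ by Lemma \ref{sobolev}. For a sufficiently large $L$,
depending only on $K$, and for large $n$, we find $a_n\in B_L$ with
$\langle\xi,\pi(\alpha_{\la a_n}R_s)\xi\rangle\ge1/5$. Define
$$ F_n(a)=\langle{\sf U}(-\la a_n)\xi,\ \pi(R_s){\sf U}(-\la a)\xi\rangle .$$
Then $F_n(a_n)\ge1/5$. On the other hand, for $|a|<1/2$ the function
$y\mapsto h(x+\la a+\la y)\theta(y+a)$ is supported in $B_1$, and its
$m$-norm is eventually at most $2\|\theta\|_m$. So \eqref{R1}, translated
by $x+\la a$ and integrated over $x\in B'_{3/2}$, gives
\begin{equation}\label{small}
 |F_n(a)|\le\|\pi(\alpha_{\la a}R_s)\xi\|\le C(s/I)^{1/2}\qquad(|a|<1/2).
\end{equation}

We finish with a Reeh-Schlieder argument. Consider the functions on $\bR^4$
which are bounded by $1$, have Lipschitz constant at most $K$, and have
Fourier transform supported in $-\overline V_+$. They form a compact set
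under locally uniform convergence. They are boundary values of functions
analytic in a tube, so none but zero vanishes on $B_{1/2}$
\cite[Thm.\ 2-17]{SW}. Hence there is $\delta=\delta(K,L)>0$ such that each
of them whose modulus reaches $1/5$ on $\overline B_L$ has modulus
greater than $\delta$ somewhere on $B_{1/2}$. The $F_n$ obey the same
bound and Lipschitz condition. Their limit points lie in this set, because
$\|\Pi_{e,\eps/\la}\xi\|\to0$ for all $e$ and all $\eps>0$. Thus
\eqref{small} implies $C(s/I)^{1/2}\ge\delta$ for large $n$. \eop

The wrong commutation relations are used only in the next lemma. Let
$g_0=1$, and let $g_{\pm1}$ and $g_{\pm2}$ be the boosts of rapidity
$\pm\tau$ along the $x^1$-axis and the $x^2$-axis.

\begin{Lemma}\label{boost}
There is $C_2$, depending only on $m$ and $\rho$, such that for fixed
$\tau\ge1$ and every condition $E$ which is tight in the frame $g_0$,
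$$ I_m^{g_0}(E,\la)\le C_2e^{-\tau}\big(I_m^{g_i}(E,\la)+I_m^{g_j}(E,\la)\big)$$
for large $n$ and all distinct $i,j\in\{\pm1,\pm2\}$.
\end{Lemma}
{\it Proof.} Push the measures $\nu_{E,v}$ forward under $k\mapsto\la k$
and divide them by $I_m^{g_0}(E,\la)$. After multiplication by
$(1+|k|^2)^{-m}$ they are bounded and uniformly tight, by \eqref{tight}.
They depend quadratically on $v$. So any subsequence has a further
subsequence on which they converge, for all $v$, to measures $\nu_v$, and
on which $I_m^g/I_m^{g_0}$ converges for each $g$ to
$$ I^g=\sum_a\int(1+|\Lambda(g)^{-1}k|^2)^{-m}d\nu_{\rho(g)v_a}(k). $$
As $I^{g_0}=1$, it suffices to prove the inequality for these limits and
to double the constant.

The proof of \eqref{tail} above, with $A=1$ and any real
$\theta\in C_0^\infty(B_{1/2})$, shows that
$\int_{e\cdot k<-\eps/\la}|\hat\theta(\la k)|^2d\nu_{E,v}$ is negligible.
Thus $\nu_v$ is supported in $\overline V_+$. If $\phi_1,\phi_2$ are real
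with spacelike separated supports and $\Phi_j=\Phi(h\phi_jv)$, then by
\eqref{wrong}
$$ \langle E\Psi_v(\phi_1),E\Psi_v(\phi_2)\rangle
 =\langle E\Omega,(\Phi_1^*\Phi_2+\Phi_1\Phi_2^*)\Omega\rangle
 =\sigma\langle E\Psi_v(\phi_2),E\Psi_v(\phi_1)\rangle .$$
The distribution $w(x)=\int e^{ik\cdot x}d\nu_{E,v}(k)$ is a multiple of
$\int\langle E\Psi_v(y),E\Psi_v(y+x)\rangle dy$. So it satisfies
$w(-x)=\sigma w(x)$ for spacelike $x$, and this passes to the limit.

The number $I^g$ depends only on the point $u=\Lambda(g)u_0$ of the unit
hyperboloid, where $u_0=(1,0,0,0)$. Call it $I(u)$. Every geodesic of the
hyperboloid has the form $u(t)=\Lambda(gb_t)u_0$, where $b_t$ are the boosts
along the $x^1$-axis. With $(v_a)$ an eigenbasis for $\rho(b_t)$,
$$ I(u(t))=\sum_ae^{2j_at}\int\big(1+|\Lambda(b_{-t})\Lambda(g)^{-1}k|^2
 \big)^{-m}d\nu_{\rho(g)v_a}(k). $$
This shows that $I(u')\le e^{D\,{\rm dist}(u,u')}I(u)$ with
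$D=2m+2\max|j_a|$. By Lemma B.1, each integral is a finite combination of
exponentials $e^{pt}$ with $(-1)^p=\sigma$. In view of \eqref{parity} and
$\sigma=-\rho(-1)$,
$$ I(u(t))=\sum_{p\ {\rm odd},\ |p|\le D}c_pe^{pt}. $$
All norms on this finite-dimensional space of functions are equivalent.
Applying this on $[t,t+1]$ gives $|c_p|e^{pt}\le CI(u(t))$ for every $t$,
with $C$ depending only on $D$. Since $p\ne0$,
$$ I(u(0))\le Ce^{-t}\big(I(u(t))+I(u(-t))\big)\qquad(t\ge0). $$
Choose the geodesic and $t$ so that $u(\pm t)$ are $\Lambda(g_i)u_0$ and
$\Lambda(g_j)u_0$. If $j=-i$, then $t=\tau$ and $u(0)=u_0$. Otherwise
$\cosh2t=\cosh^2\tau$, so that $u_0\cdot u(0)=\cosh\tau/\cosh t\le\sqrt2$.
In both cases $\tau-t$ and ${\rm dist}(u_0,u(0))$ are bounded by absolute
constants, and the claim follows. \eop

\subsection*{Proof of Theorem \ref{flat}}

Suppose that $\Phi(f)\Omega\ne0$ for some $f$ supported in $B_{1/2}$. We may
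take $f=\phi v_a$. Put
$$ p_0=\frac{\|\Phi(f)\Omega\|^4}{4\|\Phi(f)^*\Phi(f)\Omega\|^2},\qquad
 \eps=\frac{5(4m_0+11)}{m-1}. $$
Fix $m$ so large that $4\eps<p_0$, and then $\tau\ge1$ so large that
$4C_1^2C_2e^{-\tau}<1$. By a {\it scale} we mean a number $\la=2^{-l}$ with
$n\le l<2n$, and by a {\it level} a number $s=2^j$ with
$-n\le j\le(4m_0+10)n$, where $l,j$ are integers. The index $i$ runs
through $0,\pm1,\pm2$.

\head{Step 1. Distant averages.}
There are $O(n^2)$ triples $(i,\la,s)$. Assign to them weights $\psi$
supported in balls of radius $cn^{-2}$, centred on the segment
$\{(0,x^1,0,0):9\le x^1\le10\}$ at mutual distances at least $10cn^{-2}$.
For large $n$ the operators $X_{i,\la,s}=(\alpha_{g_i}R_s)[\psi]$, with
$R_s$ formed at scale $\la$, commute with one another and with $\cF(B_3)$.
Their spectral projections for $[0,1/3)$, $[1/3,2/3]$ and $(2/3,1]$
generate a finite partition of unity $\{E_z\}$. Give $z$ the probability
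$\|E_z\Omega\|^2$, and define random variables
$$ J_i(\la)=I_m^{g_i}(E_z,\la),\qquad J_i'(\la)=I_{m-1}^{g_i}(E_z,\la). $$
They increase as $\la$ decreases. If $E$ is a sum of some $E_z$, then
$I_m^{g_i}(E,\la)$ and $I_{m-1}^{g_i}(E,\la)$ are their conditional
expectations given $E$.

The random variable $\|E_z\Phi(f)\Omega\|^2/\|E_z\Omega\|^2$ has mean
$\|\Phi(f)\Omega\|^2$. Its numerator equals
$\langle E_z\Omega,E_z\Phi(f)^*\Phi(f)\Omega\rangle$, so its second moment
is at most $\|\Phi(f)^*\Phi(f)\Omega\|^2$. By the Paley-Zygmund inequality
it exceeds half its mean with probability at least $p_0$. By the
Cauchy-Schwarz inequality in momentum space it is at most
$C\|\phi\|_m^2J_0(1)$. Hence there is a fixed $c_0>0$ with
\begin{equation}\label{lower}
 \bP\big(J_0(\la)\ge c_0\text{ for all }\la\le1\big)\ge p_0 .
\end{equation}
The mean of $J_i'(\la)$ is $O(\la^{-2m_0-4})$. So with probability $1-o(1)$,
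\begin{equation}\label{upper}
 J_i'(4^{-n})\le2^{(4m_0+9)n}\quad\text{for all }i.
\end{equation}

\head{Step 2. Choice of the scale.}
Call a scale {\it bad} for $(z,i)$ if $J_i(\la)\ge4^{-n}$ and
$J_i'(\la)>2\cdot4^mJ_i(\la)$. In that case
$J_i(\la')\le4^mJ_i(\la)\le J_i'(\la')/2$ for $\la/2\le\la'\le\la$.
Since
$$ -\la\frac{d}{d\la}J_i'=2(m-1)(J_i'-J_i), $$
we get $J_i'(\la/2)\ge2^{m-1}J_i'(\la)$. At the largest bad scale
$J_i'\ge4^{-n}$. When \eqref{upper} holds, there are therefore at most
$(4m_0+11)n/(m-1)$ bad scales for each $i$. Averaging over the $n$ scales,
we find one which is bad for some $i$ with probability at most
$\eps+o(1)$. From now on $\la$ is this scale, and $J_i=J_i(\la)$.

With probability $1-o(1)$, the following hold for all $i$ and $s$:
\begin{itemize}
\item[(1)] If $X_{i,\la,s}\le2/3$, then $s\le C_1J_i$.
\item[(2)] If $X_{i,\la,s}\ge1/3$ and $E_z$ is tight in the frame $g_i$, then
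$J_i\le C_1s$.
\item[(3)] If $E_z$ is tight in the frame $g_0$, then
$J_0\le C_2e^{-\tau}(J_i+J_j)$ for distinct $i,j\ne0$.
\end{itemize}
Indeed, let $E$ be the sum of the $E_z$ violating a given one of these
$O(n)$ statements. The inequalities involved, including \eqref{tight},
are preserved under averaging, so $E$ violates the same statement. By
Lemmas \ref{compare} and \ref{boost}, no sequence of such $E$ can be a
condition. Thus for large $n$ each of these events has probability less
than $2^{-n}$.

\head{Step 3. Averages near the origin.}
The five points $\Lambda(g_i)u_0$ are mutually spacelike. Fix a ball
$\Delta$ about $u_0$ such that the closures of the sets
$\Lambda(g_i)\Delta$ are mutually spacelike. Assign to the levels $s$
weights $\psi_s$ supported in $n^{-1}\Delta$, in balls with radii of order
$n^{-2}$ spaced along a spatial segment as in Step 1. For large $n$ the
operators
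$$ Z_{i,s}=\alpha_{g_i}(R_s[\psi_s]) $$
commute with one another and with the distant averages. So all these
operators have a joint distribution in $\Omega$, which extends $\bP$. The
$Z_{i,s}$ lie in $\cA(B_{r_n})$ with $r_n=O(1/n)$. Define the typical value
$Y_i$ as the least level $s$ with $Z_{i,s}\ge1/2$, and as $\infty$ if there
is none.

By Lemma \ref{agree}, $|Z_{i,s}-X_{i,\la,s}|<1/6$ for all $i,s$ with
probability $1-o(1)$. Let ${\sf G}$ be the event that this holds, that
\eqref{upper} and (1)--(3) hold, and that $\la$ is bad for no $i$. Then
$\bP({\sf G})\ge1-\eps-o(1)$. On ${\sf G}$, for large $n$, we have
$Y_i<\infty$ by (1) at the highest level and \eqref{upper}. Furthermore
\begin{equation}\label{JY}
 J_i\le C_1Y_i,\qquad\text{and}\qquad Y_i\le2C_1J_i\ \text{ if }Y_i>2^{-n}.
\end{equation}
The first inequality is obvious if $J_i<4^{-n}$, and otherwise is (2) at
the level $Y_i$. The second is (1) at the level $Y_i/2$.

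\head{Step 4. Counting frames.}
This step is an elementary form of Furstenberg's argument \cite{Fu}
against invariant measures on projective space. Let
${\sf L}=\{Y_0>2^{-n/2}\}$, and let ${\sf N}$ be the number of $i\ne0$ with
$Y_i\le Y_0$. By \eqref{lower} and \eqref{JY},
\begin{equation}\label{alive}
 \bP({\sf L})\ge p_0-\eps-o(1).
\end{equation}
On ${\sf G}\cap{\sf L}$ we have $J_0\ge4^{-n}$ for large $n$, so $E_z$ is
tight in the frame $g_0$. By (3), \eqref{JY} and the choice of $\tau$,
$$ Y_0\le2C_1^2C_2e^{-\tau}(Y_i+Y_j)<\tfrac12(Y_i+Y_j) $$
for distinct $i,j\ne0$. Thus ${\sf N}\le1$ there. As ${\sf N}\le4$ always,
\begin{equation}\label{count}
 {\mathbb E}({\sf N}1_{\sf L})\le\bP({\sf L})+3\eps+o(1).
\end{equation}
On the other hand, $\alpha_{g_i}$ maps $Z_{-i,s}$ to $Z_{0,s}$ and $Z_{0,s}$
to $Z_{i,s}$. Lemma \ref{germ} gives
\begin{align*}
 \bP(Y_{-i}\le Y_0,\ Y_0>2^{-n/2})
 &=\bP(Y_0\le Y_i,\ Y_i>2^{-n/2})+o(1)\\
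 &\ge\bP(Y_0<Y_i,\ Y_0>2^{-n/2})+o(1).
\end{align*}
Adding $\bP(Y_i\le Y_0,\ Y_0>2^{-n/2})$ and summing over $i=1,2$, we get
${\mathbb E}({\sf N}1_{\sf L})\ge2\bP({\sf L})-o(1)$. With \eqref{count} and
\eqref{alive} this yields $p_0\le4\eps$, contrary to the choice of $m$.
\eop

\section{Examples}

The first two examples show that (B$'$) is strictly weaker than condition
(B) of \cite{V}. The others show what happens when a hypothesis is dropped.

\head{1. Wightman fields.}
Let $\Phi_0$ satisfy the Wightman axioms, and let $\Omega$ be a polynomial
in the field applied to the vacuum. It is a smooth vector for the generator
$P_e\ge0$ of the translations along $e$, and
$$ \alpha_{x+te}(A)\Omega=e^{itP_e}\alpha_x(A)e^{-itP_e}\Omega .$$
The part of $\Omega$ with $P_e\le\mu/2$ contributes no frequencies below
$-\mu/2$ in $t$, and the rest has norm $O(\mu^{-N})$. Multiplication by $h$
gives \eqref{msc}. An element of $\cZ$ maps the vacuum to a translation
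invariant vector, hence by clustering to a multiple of the vacuum. By
cyclicity it is a scalar. So (B) implies (B$'$).

\head{2. A field without invariant states.}
Consider the equation $\Box\varphi=1$; for fields with sources see
\cite{FS}. On each $\M$ choose a smooth real solution $\varphi_\M$. Add it
to the free massless field in a quasifree Hadamard representation, taking
the vacuum representation on $\M_0$. The local algebras are those of the
free field, so (A) and (C) hold by \cite[Sec.\ 6]{V}, and $\cZ=\bC1$. On a
relatively compact region, a shift of the field by a smooth solution of
the homogeneous equation is implemented by a Weyl operator. Composing with
such shifts makes all isomorphisms in (C) field-preserving.

For a timelike unit vector $e$, the solution
$(x\cdot x-(e\cdot x)^2)/6$ on $\M_0$ is invariant under translations
along $e$. With this solution in place of $\varphi_{\M_0}$, those
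translations are implemented by the free generator $P_e\ge0$. On any
bounded region the two choices are related by a Weyl operator, and it maps
the polynomial domain into smooth vectors of $P_e$. The argument of
Example 1 gives \eqref{msc}. Thus Definition 3.1 is satisfied. However,
$\Phi_0(\Box f)=\int f$ is incompatible with a translation invariant
one-point distribution. So this field satisfies the Wightman axioms in no
representation.

\head{3. The Dirac field with Bose statistics.}
Let $H_\M$ be the Hilbert space of solutions of the Dirac equation and
$[f]\in H_\M$ the class of a test spinor, as in \cite[Sec.\ 6]{V}. Put
$\Phi_\M(f)=a^*([f])$ on the {\it symmetric} Fock space over $H_\M$. Causally
separated regions give orthogonal subspaces, hence commuting algebras.
This familiar model with negative energies meets all requirements of
Definition 3.1 except \eqref{msc}, and it violates (I). If it is multiplied
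by the scalar curvature, it vanishes on flat spacetimes. It then satisfies
(B$'$) and (C) and still violates (I). So the dynamical law cannot be
dropped either.

\head{4. A constant spinor.}
Let $V=\bC^2$, and let $\Phi_0(f)$ act on $L^2(V^*)$ as multiplication by
$\epsilon\mapsto\epsilon(\int f)$. This commuting spinor field is
microlocally stable, and $\cF_0(O)=\cZ=L^\infty(V^*)$. Thus the last
hypothesis of Theorem \ref{flat} is needed. The same formula defines a
field on each $\M$ once a trivialization of the spin bundle is chosen, and
then (A) and (C) hold. So alternatives (1) and (2) in (B$'$) cannot both
be omitted.

\appendix
\section*{Appendix A}

{\it Proof of Lemma \ref{transport}.} (a) Lemma 2.1 of \cite{V}, based on
\cite{FNW}, provides a spacetime $\widetilde\M$ with two simply connected,
globally hyperbolic sub-spacetimes $G$ and $\widehat G$. The first is
isomorphic to a neighbourhood of $\{p_1,p_2\}$ in $\M$, the second to a
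sub-spacetime of $\M_0$. It also provides causally separated pairs of
regions $U_j\Subset G$ and $\widetilde U_j,\widehat U_j\Subset\widehat G$
with $\widetilde U_j\lhd U_j\lhd\widehat U_j$, where the $U_j$ are
arbitrarily small neighbourhoods of the images of $p_j$. Apply (C) to $G$
and $\widehat G$, and the dynamical law on $\widetilde\M$, as in the proof
of \cite[Thm.\ 5.1]{V}.

(b) By (C) we may move each pair by a Poincar\'e transformation. So assume
$O_j\subset{\rm int}\,D(K_j)$ with disjoint closed balls $K_j$ in the plane
$x^0=0$, and assume that $U_j$ contains a closed ball $K_j'$ of that plane.
Choose a diffeomorphism $\phi$ of $\bR^3$, equal to the identity outside a
compact set, which maps $K_j$ into the interior of $K_j'$. Let $\gamma$ be
the Euclidean metric. Let $\widetilde\M$ be $\bR^4$ with the metric
$$ dt^2-\big((1-b(t))\,\gamma+b(t)\,\phi_*\gamma\big), $$
where $b$ is smooth, $0\le b\le1$, $b=0$ for $t\le\eps$ and $b=1$ for
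$t\ge2\eps$. The coordinate speed of light is bounded independently of
$\eps$. So $\widetilde\M$ is globally hyperbolic, and for small $\eps$ the
set $\{3\eps\}\times\phi(K_j)$ lies in ${\rm int}\,D(K_j')$.

The identity map on $\{t<\eps\}$ and the map
$\vartheta(t,\vec x)=(t+3\eps,\phi(\vec x))$ on $\{t>-\eps\}$ lift to local
isomorphisms between $\M_0$ and $\widetilde\M$. For small spacetime
neighbourhoods $W_j$ of $K_j$ we have $O_j\lhd W_j$ in $\M_0$, and
$\vartheta W_j\lhd U_j\cap\{t<\eps/2\}$ in $\widetilde\M$. The claim
follows from (A) and (C). \eop

\section*{Appendix B}

Locality and the spectrum condition force a two-point function to be a
finite sum of Lorentz covariants; see \cite{BEG}. We need only the
following special case, and include a proof. Let $\Lambda_t$ be the boosts
along the $x^1$-axis.

\medskip\noindent{\bf Lemma B.1}\ {\it Let $\nu$ be a positive measure on
$\overline V_+$ with $\int(1+|k|^2)^{-m}d\nu<\infty$. Suppose that
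$w(x)=\int e^{ik\cdot x}d\nu(k)$ satisfies $w(-x)=\sigma w(x)$ for spacelike
$x$, where $\sigma=\pm1$. Then $\int(1+|\Lambda_tk|^2)^{-m}d\nu(k)$ is a
finite linear combination of functions $e^{pt}$ with $p\in{\mathbb Z}$ and
$(-1)^p=\sigma$.}

\medskip\noindent
{\it Proof.} Symmetrizing $\nu$ under $(k^2,k^3)\mapsto(-k^2,-k^3)$ changes
neither the hypotheses nor the integral. So we may assume that
$w(-x^0,-x^1,x^2,x^3)=\sigma w(x)$ for spacelike $x$. For a test function
$\phi$ supported in the wedge $x^1>|x^0|$ put
$$ F(t)=\int d\nu(k)\int\phi(x)\,e^{ik\cdot\Lambda_tx}\,dx .$$
If $0\le{\rm Im}\,t\le\pi$, then ${\rm Im}\,\Lambda_tx\in\overline V_+$ on
the wedge, so the exponential has modulus at most one. Integration by
parts bounds the inner integral by $C(1+e^{-|{\rm Re}\,t|}|k|)^{-2m}$. Thus
$F$ is continuous on the strip, analytic in its interior, and
$O(e^{2m|{\rm Re}\,t|})$. Since $\Lambda_{i\pi}$ reverses $x^0$ and $x^1$, we
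have $F(t+i\pi)=\sigma F(t)$ for real $t$. So $F$ extends to an entire
function with this property and the same bound. It is therefore a linear
combination of the $e^{pt}$ with $|p|\le2m$ and $(-1)^p=\sigma$.

Let $P$ be the monic polynomial with these $p$ as simple roots. The
distribution $P(d/dt)(w\circ\Lambda_t)$ vanishes on the wedge, and its
Fourier transform is supported in $\overline V_+$. Hence it vanishes
identically \cite[Thm.\ 2-17]{SW}. It follows that the boosted measures have
the form $\sum_pe^{pt}\nu_p$. Each $\nu_p$ is a finite linear combination
of boosted copies of $\nu$, so we may integrate $(1+|k|^2)^{-m}$ term by
term. \eop

\end{document}
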